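\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\htop{h_{\rm top}}

\newtheorem*{thmblock}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{subsection}

\begin{document}

\title[Endomorphisms without measures of maximal entropy]{Non-archimedean endomorphisms without measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every algebraically closed field which is complete for a non-trivial non-archimedean absolute value, we construct a non-empty open set of endomorphisms of the projective plane having no measure of maximal entropy on the Berkovich plane. Examples in all higher dimensions follow. Thus the existence theorem which holds over $\CC$, by the work of Yomdin and Newhouse, fails over non-archimedean fields, even in residue characteristic zero.
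\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
An endomorphism of degree $d\geq 2$ of $\PP^N(\CC)$ has topological entropy $N\log d$, by results of Gromov \cite{Gro} and Misiurewicz--Przytycki \cite{MP}. Exactly one invariant probability measure has this entropy. This is due to Lyubich \cite{Lyu} and Ma\~n\'e \cite{Man} for $N=1$, and to Briend and Duval \cite{BD} in general. Existence is an instance of a much more general fact. Using Yomdin's estimates on volume growth \cite{Yom}, Newhouse \cite{New} proved that for a $C^\infty$ self-map of a compact manifold the entropy is an upper semicontinuous function of the measure, and so has a maximum. Examples of Misiurewicz \cite{Mis} show that finite smoothness is not enough.

Over a non-archimedean field, the natural compact phase space is the Berkovich analytification. Entropy on the Berkovich line was studied by Favre and Rivera-Letelier \cite{FR10}, who found that the equilibrium measure of a rational function need not have maximal entropy. They conjecture that there is nevertheless a unique measure of maximal entropy \cite[Conjecture 2]{FR25}. In arbitrary dimension, Favre, Truong and Xie \cite{FTX} proved Gromov's upper bound, and showed that the entropy vanishes in the case of good reduction. Whether endomorphisms in higher dimension have measures of maximal entropy has, to our knowledge, remained open in every residue characteristic.

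We answer this question in the negative, in every dimension $N\geq2$ and every residue characteristic. In the plane the counterexamples form an open set, so that existence cannot be restored by a genericity assumption. We do not address the one-dimensional conjecture. Section \ref{sec:2} contains the entropy estimates we need. Residue characteristic zero is treated in Section \ref{sec:3}, positive residue characteristic in Section \ref{sec:4}, and higher dimensions in Section \ref{sec:5}.

\subsection{}
Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, and let $k$ be its residue field. All varieties, discs and polydiscs are understood in the sense of Berkovich \cite{Ber}. An endomorphism $G$ of $\PP^N_K$ is a continuous self-map of a compact space, and the variational principle (see \cite[\S1.2]{FTX}) gives
$$
\htop(G)=\sup_\mu h_\mu(G),
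$$
where $\mu$ runs over the invariant Radon probability measures. A \emph{measure of maximal entropy} is one at which the supremum is attained. The set of endomorphisms of a given degree carries the topology induced by the absolute value on the coefficients.

Our first result is Theorem \ref{thm0}.

\begin{thmblock}
Suppose that $k$ has characteristic zero, and let $\varpi\in K$ satisfy $0<|\varpi|<1$. Every endomorphism of degree $5$ of $\PP^2_K$ sufficiently close to
$$
(u,v)\longmapsto\Bigl(u^5+\frac{v^2}{2}+\frac14,\ \frac{v^3(v^2-u)}{\varpi}\Bigr)
$$
has topological entropy $\log 3$ and has no measure of maximal entropy.
\end{thmblock}

As in \cite{Mis}, the entropy is the limit of the entropies of a sequence of horseshoes. Each of ours lies over a periodic word in two letters. One would expect non-periodic words to produce more entropy than periodic ones. They do not, because over a non-periodic word recurrence forces the first coordinate to be the Gauss point. The branches of the horseshoe are then Galois conjugate, and they define a single point of the Berkovich plane.

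\subsection{}
The proof of this theorem uses a non-trivial absolute value on $k$, so it cannot apply to fields such as $\CC_p$. In positive residue characteristic we obtain the same effect from wild ramification. The result is Theorem \ref{thmp}.

\begin{thmblock}
Suppose that $k$ has characteristic $p>0$. There is a non-empty open set of endomorphisms of degree $p^2$ of $\PP^2_K$ which have topological entropy $2\log p$ and have no measure of maximal entropy.
\end{thmblock}

\subsection{A guide to the proofs}
Sections \ref{sec:3} and \ref{sec:4} are independent of each other. Besides basic facts on Berkovich spaces and on entropy, for which we refer to \cite{Ber} and \cite{Wal}, they rely on two published theorems, stated in \S\ref{ss:recall}. Lemma \ref{chains} is not needed in Section \ref{sec:3}.

\section{Entropy estimates on Berkovich spaces}\label{sec:2}

We shall bound the entropy of a measure by passing to a factor and estimating the entropy of the fibers. This section provides the estimates for the fibers. It also shows that nothing happens near the line at infinity.

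\subsection{Conventions and known results}\label{ss:recall}
By an \emph{extension} we mean a complete algebraically closed valued field $\Omega$ containing $K$. We write $\Omega^\circ$ for its valuation ring, and $\tilde a$ for the residue of $a\in\Omega^\circ$. A tuple $a\in\Omega^N$ \emph{represents} the point $f\mapsto|f(a)|$ of $\AA^N_K$. Every point $x$ has representatives, in any extension containing its completed residue field $\cH(x)$. The projection to $\AA^N_K$ of a subset of $\AA^N_\Omega$ is called its \emph{image}. The $\Omega$-points are dense in any closed polydisc over $\Omega$. We use freely that two valued fields containing a given valued field embed over it in a common one.

Let $B\subset\AA^N_K$ be a closed polydisc, let $G:B\to\AA^N_K$ be analytic, and let $X\subset B$ be a compact set with $G(X)\subset X$. Given a finite set $\cF$ of polynomials over $K$ and $\varepsilon>0$, call a set \emph{$(\cF,\varepsilon,n)$-small} if each of the functions $|f\circ G^j|$, for $f\in\cF$ and $0\leq j<n$, oscillates on it by at most $\varepsilon$. For $Z\subset X$, let $N(Z,\cF,\varepsilon,n)$ be the least number of such sets needed to cover $Z$. Since the functions $|f|$ define the topology of $X$, Bowen's entropy of $Z$ is
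$$
h(G,Z)=\sup_{\cF,\varepsilon}\ \limsup_{n\to\infty}\frac1n\log N(Z,\cF,\varepsilon,n).
$$

\begin{thm}[Ledrappier--Walters \cite{LW}]\label{LW}
Let $G:X\to X$ and $S:Y\to Y$ be continuous maps of compact metrizable spaces, and let $\pi:X\to Y$ be a continuous surjection with $\pi\circ G=S\circ\pi$. For every $S$-invariant probability measure $\nu$,
$$
\sup_{\pi_*\mu=\nu}h_\mu(G)=h_\nu(S)+\int_Y h(G,\pi^{-1}(y))\,d\nu(y),
$$
where $\mu$ runs over the non-empty set of $G$-invariant lifts of $\nu$.
\end{thm}

When $\pi$ is not surjective we apply this with $Y$ replaced by $\pi(X)$.

\begin{thm}[Favre--Truong--Xie {\cite[Theorem 4]{FTX}}]\label{FTX}
An analytic self-map of an affinoid domain, for instance of a closed polydisc, has topological entropy zero.
\end{thm}

The next lemma reduces our problem to metrizable spaces.

\begin{lem}\label{sep}
Let $G$ be an endomorphism of $\PP^N_K$, let $h>0$, and let $C\subset K$ be a finite set containing the coefficients of $G$. Consider the complete algebraically closed subfields $L\supset C$ of $K$ which have a countable dense subset. Suppose that over each such $L$ the map $G$ has topological entropy $h$, and that all its ergodic measures have entropy $<h$. Then over $K$ one has $\htop(G)=h$, and there is no measure of maximal entropy.
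\end{lem}

\begin{proof}
The space $\PP^N_L$ is metrizable. By ergodic decomposition, all invariant measures on it have entropy $<h$. It is a factor of $\PP^N_K$, so $\htop(G)\geq h$.

Let $\mu$ be an invariant Radon probability measure on $\PP^N_K$, and let $\mu_L$ be its image on $\PP^N_L$. The open sets pulled back from the various $\PP^N_L$ form a basis of the topology, stable under finite unions. By regularity of $\mu$, every finite Borel partition can be approximated in measure by partitions pulled back from some $\PP^N_L$. Hence $h_\mu=\sup_Lh_{\mu_L}$. Any countable family of fields $L$ is contained in a single one, so this supremum is attained, and $h_\mu<h$.
\end{proof}

The conditions we shall impose on our maps are inequalities involving finitely many elements of $K$, and they pass to any subfield containing these elements. By Lemma \ref{sep} we may therefore assume \emph{from now on that $K$ has a countable dense subset}, and it suffices to consider ergodic measures. The spaces $\PP^N_K$ are then metrizable, and $k$ is countable.

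\subsection{Two counting lemmas}
We keep the notation $B$, $G$, $X$. In the first lemma we replace analytic functions by their Taylor polynomials, as Yomdin does in \cite{Yom}.

\begin{lem}\label{taylor}
Let $R>1$, and let $\gamma$ be an analytic map from the closed polydisc of polyradius $(R,\dots,R)$ over an extension $\Omega$ to $B_\Omega$. Suppose that $G^j\circ\gamma$ takes its values in $B_\Omega$ for all $j\geq0$. If $Z\subset X$ is contained in the image of the closed unit polydisc under $\gamma$, then $h(G,Z)=0$.
\end{lem}

\begin{proof}
Fix $\cF$ and $\varepsilon$, and let $M$ bound the elements of $\cF$ on $B$. The coefficients of degree $i$ of $f\circ G^j\circ\gamma$ are bounded by $MR^{-i}$. On the unit polydisc, this function is therefore within $\varepsilon$ of a Taylor polynomial $g_{j,f}$ whose degree is bounded independently of $j$. All the $g_{j,f}$ lie in an $\Omega$-vector space of some finite dimension $\delta$.

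For an $\Omega$-point $\theta$ of the unit polydisc and $c>0$, put
$$
I_c(\theta)=\{(j,f)\mid 0\leq j<n,\ f\in\cF,\ |g_{j,f}(\theta)|\leq c\}.
$$
The $\Omega^\circ$-module generated by the corresponding $g_{j,f}$ is finitely generated and torsion free, so it is free of rank at most $\delta$. By Nakayama's lemma it is generated by at most $\delta$ of them. Every element $g$ of this module satisfies $|g(\theta)|\leq c$, so these generators determine $I_c(\theta)$. Thus $I_c(\theta)$ takes at most $(n\#\cF+1)^\delta$ values.

Choose an integer $q\geq M/\varepsilon$, and partition the points $\theta$ according to the sets $I_\varepsilon(\theta),\dots,I_{q\varepsilon}(\theta)$. The closure of the image of each part is $(\cF,3\varepsilon,n)$-small. These closures cover $Z$, and their number is polynomial in $n$.
\end{proof}

For one-dimensional discs the margin $R>1$ is unnecessary. Suppose that $G$ is polynomial. A \emph{chain of length $n$} is a sequence $D_0,\dots,D_{n-1}$ of closed discs over an extension $\Omega$, with radii in $|\Omega^\times|$, such that each $D_j$ lies in an affine line and in $B_\Omega$, and $G(D_j)\subset D_{j+1}$.

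\begin{lem}\label{chains}
Let $Z\subset X$. Suppose that, for each $n$, the set $Z$ is covered by the images of the first discs of $N_n$ chains of length $n$. Then
$$
h(G,Z)\leq\limsup_{n\to\infty}\frac1n\log N_n.
$$
\end{lem}

\begin{proof}
Fix $\cF$ and $\varepsilon$. Let $m$ bound the degrees of the elements of $\cF$, let $M$ bound them on $B$, and choose an integer $q\geq\max(1,mM/\varepsilon)$. We show that the image of the first disc of any chain of length $n$ is covered by $(Cn+1)^q$ sets which are $(\cF,\varepsilon,n)$-small, where $C=m\#\cF+1$.

Identify each $D_j$ with the unit disc by an affine map. Then $G:D_j\to D_{j+1}$ has coefficients in $\Omega^\circ$, so it is $1$-Lipschitz. Let $A_j\subset\Omega^\circ$ consist of $0$ and of the zeros of the non-zero restrictions $f|_{D_j}$, for $f\in\cF$. Then $\#A_j\leq C$. On $D_j$, the function $|f(\theta)|$ is the product of a constant $\leq M$ and of at most $m$ factors $|\theta-a|$ with $a\in A_j$.

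For an $\Omega$-point $\theta$ of $D_0$, write $\theta_j$ for its iterates. For each $i=1,\dots,q$, record the first time $j_i<n$ at which $\theta_j$ is within $i/q$ of $A_j$, together with one point of $A_{j_i}$ within this distance. Put $j_i=\infty$ if there is no such time. Note that $j_q=0$. There are at most $(Cn+1)^q$ possible records.

Suppose that $\theta$ and $\theta'$ have the same record. Let $j<n$, and let $i$ be minimal with $j_i\leq j$. Then $|\theta_j-\theta'_j|\leq i/q$. For $a\in A_j$, both $|\theta_j-a|$ and $|\theta'_j-a|$ are at least $(i-1)/q$, by minimality of $i$. If one of them exceeds $i/q$, they are equal. In all cases they differ by at most $1/q$. Hence $|f(\theta_j)|$ and $|f(\theta'_j)|$ differ by at most $mM/q\leq\varepsilon$. We conclude by taking closures of images, as before.
\end{proof}

\subsection{Perturbations of polynomial maps}
Let $F$ be a polynomial self-map of $\AA^2_K$ of degree $d\geq2$, whose homogeneous part of degree $d$ is $(au^d,bv^d)$ with $ab\neq0$. It extends to an endomorphism of $\PP^2_K$. Let $\|(u,v)\|=\max(|u|/r_1,|v|/r_2)$ with $r_1,r_2\in|K^\times|$, let $B$ be the closed unit ball for this norm, and assume that
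\begin{equation}\label{escape}
\|F(x)\|\geq\|x\|^d\quad\text{whenever }\|x\|>1.
\end{equation}
For an endomorphism $G$, let $\cK_G$ be the compact set of points whose forward orbit is contained in $B$.

\begin{lem}\label{infty}
Let $0<\varepsilon<1$. Every endomorphism $G$ of degree $d$ sufficiently close to $F$ maps $B$ analytically to $\AA^2_K$, satisfies $\|G-F\|\leq\varepsilon$ on $B$, and has all its ergodic measures of positive entropy carried by $\cK_G$.
\end{lem}

\begin{proof}
After rescaling the coordinates we may assume that $a=b=1$. In the coordinates $(s,z)=(v/u,1/u)$ the map $F$ reads
$$
(s,z)\longmapsto\Bigl(\frac{s^d+zq_2}{1+zq_1},\ \frac{z^d}{1+zq_1}\Bigr),
$$
with polynomials $q_1,q_2$. For large $\varrho\in|K^\times|$ we have $|zq_i|<1$ on the closed bidisc $A_1=\{|s|\leq1,\ |z|\leq1/\varrho\}$. So $F$ maps $A_1$ into itself, and so does every $G$ close to $F$. Exchanging $u$ and $v$ gives a second such bidisc $A_2$.

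We may assume that $B'=\{|u|,|v|\leq\varrho\}$ contains $B$, and that $\|G-F\|\leq\varepsilon$ on $B'$. Then $G$ satisfies \eqref{escape} on $B'\setminus B$. Hence the orbit of any point outside $\cK_G$ enters $A_1\cup A_2$. An ergodic measure is thus carried by $\cK_G$, by $A_1$ or by $A_2$. In the last two cases its entropy is zero, by Theorem \ref{FTX}.
\end{proof}

\section{A counterexample in residue characteristic zero}\label{sec:3}

\subsection{}
In this section $k$ has characteristic zero. Fix $\varpi\in K$ with $0<\tau:=|\varpi|<1$, and put
$$
F(u,v)=\Bigl(u^5+\frac{v^2}{2}+\frac14,\ \frac{v^3(v^2-u)}{\varpi}\Bigr).
$$

\begin{thm}\label{thm0}
Every endomorphism $G$ of degree $5$ of $\PP^2_K$ sufficiently close to $F$ has topological entropy $\log3$ and has no measure of maximal entropy.
\end{thm}

The proof goes as follows. Along a bounded orbit the residue of $u$ is moved by one of two polynomials $R_0$, $R_1$, according to the size of $v$. The first alternative corresponds to three branches in the variable $v$, and the second to two. If the residue of $u$ lies in $k$ and is recurrent, the sequence of alternatives is periodic. We then find a horseshoe of entropy less than $\log 3$, unless only $R_0$ occurs, in which case the entropy is zero. If the residue of $u$ is transcendental over $k$, the branches are Galois conjugate and the entropy is at most $\log 2$.

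Let $B$ be the closed unit bidisc. If $\max(|u|,|v|)=m>1$, then the first component of $F$ has absolute value $m^5$ when $|u|=m$, and the second has absolute value $m^5/\tau$ when $|v|=m$. So \eqref{escape} holds. We fix $G$ as in Lemma \ref{infty}, with $\varepsilon=\tau$, and write $\cK=\cK_G$. On $B$ we have $G=F+(E_1,E_2)$, where $E_1,E_2$ are convergent power series with coefficients bounded by $\tau$.

\subsection{Dynamics on the residue field}
Define $R_0,R_1\in k[T]$ by
$$
R_0(T)=T^5+\frac14,\qquad R_1(T)=T^5+\frac T2+\frac14.
$$
Let $x\in\cK$, and let $(u_n,v_n)_{n\geq0}$ be the orbit of a representative of $x$. Since $|v_{n+1}|\leq 1$, we have
\begin{equation}\label{alt}
|v_n|^3\,|v_n^2-u_n|\leq\tau.
\end{equation}
Put $s_n=0$ if $|v_n|<1$, and $s_n=1$ otherwise. We call $s=(s_n)$ the \emph{itinerary} of $x$. When $s_n=1$, \eqref{alt} gives $\tilde v_n^2=\tilde u_n$. Thus in both cases
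\begin{equation}\label{res}
\tilde u_{n+1}=R_{s_n}(\tilde u_n).
\end{equation}

\begin{lem}\label{pingpong}
Let $s\in\{0,1\}^\NN$, and put $A_0=T$ and $A_{n+1}=R_{s_n}\circ A_n$.
\begin{enumerate}
\item Let $\alpha_0\in k$ and $\alpha_n=A_n(\alpha_0)$. If $\alpha_n=\alpha_0$ for infinitely many $n$, then no $\alpha_n$ is zero, and the sequence $(\alpha_n,s_n)$ is periodic and determined by $\alpha_0$.
\item The polynomials $A_n$ have simple zeros and are pairwise coprime.
\end{enumerate}
\end{lem}

\begin{proof}
Extend the $2$-adic absolute value of $\QQ$ to an absolute value $|\cdot|_2$ on $k$. Put $\rho=4^{1/5}$, and note that $\rho^4>2$. For $i=0,1$ we have $|R_i(\alpha)|_2=4$ if $|\alpha|_2<\rho$, and $|R_i(\alpha)|_2=|\alpha|_2^5$ if $|\alpha|_2>\rho$. So once an orbit has left the circle $|\alpha|_2=\rho$, all its later terms have absolute value $>\rho$, and these absolute values increase strictly.

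In (1) it follows that $|\alpha_n|_2=\rho$ for all $n$. As $|R_1(\alpha_n)-R_0(\alpha_n)|_2=2\rho$, only one of $R_0(\alpha_n)$ and $R_1(\alpha_n)$ lies on the circle. Hence $\alpha_n$ determines $s_n$ and $\alpha_{n+1}$, which proves (1).

If $A_n(z)=0$, then $|A_j(z)|_2=\rho$ for $j<n$, and $|A_j(z)|_2>\rho$ for $j>n$. Moreover $R_i'(\alpha)=5\alpha^4+i/2$ does not vanish on the circle. Together with the chain rule, this gives (2).
\end{proof}

\subsection{Orbits with prescribed residues}
Call $x\in\cK$ \emph{regular} if $|u_n|=1$ for all $n$. For such a point, $s_n=0$ means that $|v_n|\leq\tau^{1/3}$, by \eqref{alt}. So the itinerary is a continuous function on the set of regular points.

\begin{lem}\label{central}
The closed bidisc $B_0=\{|u|\leq1,\ |v|\leq\tau^{1/2}\}$ is mapped into itself by $G$. It contains every regular point with itinerary $(0,0,\dots)$.
\end{lem}

\begin{proof}
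The first assertion is immediate from the formula for $G$. If $|u_n|=1$ and $\tau^{1/2}<|v_n|<1$, then $|v_{n+1}|/\tau^{1/2}=(|v_n|/\tau^{1/2})^3$. This cannot continue forever along a bounded orbit.
\end{proof}

Choose once and for all $c_m\in K$ with $c_0=1$ and $c_{m+1}^3=\varpi c_m$. For $m\geq1$ we have $\tau^{1/2}<|c_m|\leq\tau^{1/3}$. Let $s$ be a sequence in which $1$ occurs infinitely often. Put $\lambda_n=c_m$, where $m\geq0$ is minimal with $s_{n+m}=1$. A regular point with itinerary $s$ satisfies $|v_n|=|\lambda_n|$, by induction on $m$. We write $v_n=\lambda_ny_n$, so that $|u_n|=|y_n|=1$.

In these variables, the relation $G(u_n,v_n)=(u_{n+1},v_{n+1})$ becomes
\begin{equation}\label{system}
u_{n+1}-R_{s_n}(u_n)=a_n,\qquad
\begin{cases}u_ny_n^3+y_{n+1}=b_n&\text{if }s_n=0,\\ y_n^2-u_n=b_n&\text{if }s_n=1.\end{cases}
\end{equation}
Here $R_0,R_1$ are viewed over $\QQ$ and, with $E_1,E_2$ evaluated at $(u_n,\lambda_ny_n)$,
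\begin{align*}
b_n&=\lambda_n^2y_n^5+E_2/\lambda_{n+1},& a_n&=\lambda_n^2y_n^2/2+E_1&&\text{if }s_n=0,\\
b_n&=\varpi y_n^{-3}(\lambda_{n+1}y_{n+1}-E_2),& a_n&=b_n/2+E_1&&\text{if }s_n=1.
\end{align*}
Thus $a_n$ and $b_n$ are convergent Laurent series in $u_n,y_n,y_{n+1}$, with coefficients bounded by $\kappa:=\tau^{1/2}$. Conversely, every solution of \eqref{system} in elements of absolute value $1$ gives a regular point with itinerary $s$. The residues $(\alpha_n,\beta_n)=(\tilde u_n,\tilde y_n)$ satisfy
\begin{equation}\label{reduced}
\alpha_{n+1}=R_{s_n}(\alpha_n),\qquad
\begin{cases}\beta_{n+1}=-\alpha_n\beta_n^3&\text{if }s_n=0,\\ \beta_n^2=\alpha_n&\text{if }s_n=1.\end{cases}
\end{equation}

\begin{lem}\label{hensel}
Let $\Omega$ be an extension, let $(\alpha_n,\beta_n)$ be a solution of \eqref{reduced} in non-zero elements of its residue field, and let $z\in\Omega^\circ$ have residue $\alpha_0$.
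\begin{enumerate}
\item The system \eqref{system} has exactly one solution in $\Omega$ with these residues and with $u_0=z$.
\item For every $r<1$, the solution with $u_0=z+\theta$ is given by power series in $\theta$ over $\Omega$ which converge for $|\theta|\leq r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal A$ be $\Omega$ in case (1). In case (2) let it be the algebra of power series converging for $|\theta|\leq r$, with the supremum norm. Say that an element of $\mathcal A$ has residue $\alpha$ if it is at distance $<1$ from a constant of residue $\alpha$.

First treat $a=(a_n)$ and $b=(b_n)$ as arbitrary sequences in $\mathcal A$ bounded by $\kappa$. Then \eqref{system} determines the $u_n$ successively. For $s_n=1$ it determines $y_n$ as a square root of $u_n+b_n$. For $s_n=0$ it determines $y_n$ as a cube root of $(b_n-y_{n+1})/u_n$, by descending induction from the next occurrence of $1$. By the binomial series, roots with the prescribed residues exist, are unique, and depend isometrically on the radicand. So the solution is a $1$-Lipschitz function of $(a,b)$, for the supremum norms on sequences.

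Substituting this solution in the Laurent series above gives new sequences $(a,b)$ bounded by $\kappa$. The resulting self-map of a complete metric space is $\kappa$-Lipschitz, so it has a unique fixed point. Its fixed points correspond exactly to the required solutions.
\end{proof}

\subsection{The two kinds of recurrent orbits}
A \emph{cycle} is a periodic sequence $(\alpha_n,s_n)$ in $k\times\{0,1\}$ such that $\alpha_{n+1}=R_{s_n}(\alpha_n)$. A point of $\cK$ \emph{follows} the cycle if its sequence $(\tilde u_n,s_n)$ is a shift of it. Such points are regular, by Lemma \ref{pingpong}(1).

\begin{prop}\label{cycles}
Consider a cycle in which the symbol $1$ has frequency $\sigma>0$, and put $h_\sigma=(1-\sigma)\log3+\sigma\log2$. Then $\htop(G)\geq h_\sigma$. Every ergodic measure carried by the points following this cycle has entropy at most $h_\sigma$.
\end{prop}

\begin{proof}
By Lemma \ref{pingpong}(1), each $\alpha_n$ determines its position in the cycle. Let $\Sigma$ be the set of solutions of \eqref{reduced} in $k$ over all shifts of the cycle. Cut the sequence $s$ after each occurrence of $1$. The equations for the $\beta_n$ in different blocks are independent, and a block $0^m1$ carries $2\cdot3^m$ solutions. So $\Sigma$ is a subshift on a finite alphabet, of entropy $h_\sigma$.

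Choose a lift $[\alpha]\in K^\circ$ of each residue $\alpha$ in the cycle. Let $r\in|K^\times|$ satisfy $\kappa\leq r<1$ and $|R_{s_n}([\alpha_n])-[\alpha_{n+1}]|\leq r$ for all $n$. Let $X_r$ be the set of points following the cycle such that $|u_n-[\tilde u_n]|\leq r$ for all $n$. This set is compact and forward invariant. By \eqref{system}, the inequality for $n=0$ implies all the others. Hence every point following the cycle lies in some $X_r$, and an ergodic measure as in the statement is carried by one $X_r$.

The map $\pi:X_r\to\Sigma$ given by $x\mapsto(\tilde u_n,\tilde y_n)_n$ is continuous, since residue classes are open, and it intertwines $G$ with the shift. It is surjective by Lemma \ref{hensel}(1), so $\htop(G)\geq h_\sigma$. By Lemma \ref{hensel}, each fiber of $\pi$ is the image of the disc $|\theta|\leq r$ under a map $\theta\mapsto([\alpha]+\theta,\lambda_0y_0(\theta))$. For $r<r'<1$, this map and all its compositions with iterates of $G$ send the disc $|\theta|\leq r'$ analytically into $B$. By Lemma \ref{taylor} the fibers have entropy zero, and Theorem \ref{LW} concludes the proof.
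\end{proof}

Let $\cK^{\rm gen}$ be the set of points of $\cK$ for which $\tilde u_0$ is transcendental over $k$. These are the points lying over the Gauss point of the $u$-line, so $\cK^{\rm gen}$ is compact. By \eqref{res} it is forward invariant and consists of regular points.

\begin{prop}\label{generic}
If $1$ occurs infinitely often in $s$, then at most one point of $\cK^{\rm gen}$ has itinerary $s$.
\end{prop}

\begin{proof}
Let $x$ be such a point, and identify $k(\tilde u_0)$ with $k(T)$. Then $\alpha_n=A_n$, in the notation of Lemma \ref{pingpong}. Cut $s$ into blocks as above, and consider a block $0^m1$ occupying the times $j,\dots,j+m$. By \eqref{reduced}, all the $\beta_n$ in this block are explicit rational functions of $T$ and $\beta_j$, and
\begin{equation}\label{kummer}
\beta_j^{\,2\cdot3^m}=A_{j+m}\prod_{n=j}^{j+m-1}A_n^{-2\cdot3^{j+m-1-n}}.
\end{equation}
Let $z$ be a zero of $A_{j+m}$. By Lemma \ref{pingpong}(2), the right hand side of \eqref{kummer} has a simple zero at $z$, whereas the right hand sides for the earlier blocks are units at $z$. So the place $z$ is unramified in the field $k(T,\beta_0,\dots,\beta_{j-1})$. By Eisenstein's criterion, \eqref{kummer} is irreducible over this field.

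Now let $x'$ be a second such point, with residues $\beta'_n$. By induction on the blocks, there is a $k(T)$-isomorphism
$$
k(T,\beta_0,\beta_1,\dots)\longrightarrow k(T,\beta'_0,\beta'_1,\dots),\qquad\beta_n\longmapsto\beta'_n.
$$
Let $H$ be the completed residue field of the Gauss point. By Hensel's lemma, these two fields lift to unramified algebraic extensions of $H$ inside $\cH(x)$ and $\cH(x')$, and the isomorphism lifts too. Embed $\cH(x)$ and $\cH(x')$ in a common extension, compatibly with the lifted isomorphism. We obtain two solutions of \eqref{system} with the same $u_0$ and the same residues. They coincide by Lemma \ref{hensel}(1), so $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
For each $m$, a fixed point in $k$ of $R_1\circ R_0^{\circ m}$ gives a cycle in which $1$ has frequency $1/(m+1)$. So $\htop(G)\geq\log3$, by Proposition \ref{cycles}. It remains to show that every ergodic measure $\mu$ has entropy $<\log3$. By Lemma \ref{infty} and Theorem \ref{FTX}, we may assume that $\mu$ is carried by $\cK$ and that $\mu(B_0)=0$.

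Suppose that $\mu$ is carried by $\cK^{\rm gen}$. By Lemma \ref{central}, the symbol $1$ occurs infinitely often in almost every itinerary. Apply Theorem \ref{LW} to the itinerary map from $\cK^{\rm gen}$ to $\{0,1\}^\NN$. Proposition \ref{generic} gives $h_\mu\leq\log2$.

Otherwise $\tilde u_0\in k$ almost everywhere. Since $k$ is countable, Poincar\'e recurrence and Lemma \ref{pingpong}(1) show that almost every point follows a cycle. By ergodicity this is almost always the same cycle, and by Lemma \ref{central} the symbol $1$ occurs in it. Proposition \ref{cycles} gives $h_\mu\leq h_\sigma<\log3$.
\end{proof}

\section{A counterexample in positive residue characteristic}\label{sec:4}

\subsection{}
In this section $k$ has characteristic $p>0$, and $K$ has characteristic $0$ or $p$. Since $|K^\times|$ is dense, we can fix $\varpi\in K$ such that $\tau=|\varpi|$ satisfies
\begin{equation}\label{close}
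|p|<\tau^{2p^3}<1.
\end{equation}
Put $F(u,v)=(\varphi(u),P_u(v))$, where
$$
\varphi(u)=\Bigl(\frac{u^p-u}{\varpi^{p-1}}\Bigr)^p,\qquad
P_u(v)=v^{p^2}+v+u\bigl(\varpi^{1-p}v^p+\varpi^{-2p^2}\bigr).
$$
The base $\varphi$ is a variant of Rivera-Letelier's polynomial $(z^p-z^{p^2})/p$, whose Julia set contains no classical point (see \cite{FR10}).

\begin{thm}\label{thmp}
Every endomorphism $G$ of degree $p^2$ of $\PP^2_K$ sufficiently close to $F$ has topological entropy $2\log p$ and has no measure of maximal entropy.
\end{thm}

We first treat $F$ itself. The base is coded by sequences in $\FF_p$. Over the symbol $0$ the fiber map has up to $p^2$ branches, and over the other symbols at most $p$. The branches over $0$ separate only if some other symbol occurs later. So periodic sequences give entropies which approach $2\log p$ without reaching it. Over non-periodic sequences all branches are again Galois conjugate. Finally, we pass from $F$ to $G$ through a common factor.

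Put $\|(u,v)\|=\max(|u|,\tau^2|v|)$, so that $B=\{|u|\leq1\}\times\Delta$ with $\Delta=\{|v|\leq\tau^{-2}\}$. Suppose that $\|(u,v)\|=m>1$. If $|u|=m$, then $|\varphi(u)|\geq m^{p^2}$. If $\tau^2|v|=m$, then $v^{p^2}$ strictly dominates the other terms of $P_u(v)$. This proves \eqref{escape}, and shows that $P_u^{-1}(\Delta)\subset\Delta$ when $|u|\leq1$. We write $\cK=\cK_F$. We denote by $D(a,r)$ the closed disc with center $a$ and radius $r$.

\subsection{Basic estimates}\label{ss:est}
All the estimates below hold over any extension.

The map $\psi(u)=\varpi^{1-p}(u^p-u)$ has $p$ zeros, one in each residue class $a\in\FF_p$. Let $D_a$ be the closed disc of radius $\tau^{p-1}$ around this zero. The preimage of the unit disc under $\varphi=\psi^p$ is the union of the $D_a$. The map $\psi$ sends $D_a$ isomorphically onto the unit disc, multiplying distances by $\tau^{1-p}$. By \eqref{close},
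\begin{equation}\label{roots}
|\zeta-1|\leq|p|^{1/(p-1)}<\tau^{2p^2}\quad\text{whenever }\zeta^p=1.
\end{equation}
Since $z^p-z_0^p$ is a product of $p$ factors $z-\zeta z_0$, the preimage under $z\mapsto z^p$ of a closed disc of radius $r\geq\tau^p$ in the unit disc is a single closed disc, of radius $r^{1/p}$.

For $\omega\in\FF_p^\NN$, it follows that the set of $u$ such that $\varphi^j(u)\in D_{\omega_j}$ for all $j<n$ is a closed disc. Its radius $\rho_n$ is given by $\rho_0=1$ and $\rho_{n+1}=\tau^{p-1}\rho_n^{1/p}$, so it decreases to $\tau^p$. Let $C_\omega\subset\AA^1_K$ be the intersection of these discs, and let $\xi_\omega$ be the limit of their Gauss points. Either $C_\omega=\{\xi_\omega\}$, or $C_\omega$ is a closed disc of radius $\tau^p$ with Gauss point $\xi_\omega$. In both cases $C_\omega\setminus\{\xi_\omega\}$ is open in $\AA^1_K$. We have $\varphi(\xi_\omega)=\xi_{S\omega}$, where $S$ is the shift. A representative $u$ of $\xi_\omega$ is at distance at least $\tau^p$ from every element of $K$, and therefore
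\begin{equation}\label{fat}
\text{every $u'$ with $|u'-u|<\tau^p$ also represents $\xi_\omega$.}
\end{equation}

We turn to the fibers. For $(u,v)\in B$ we have
$$
P_u(v+\delta)-P_u(v)=\delta^{p^2}+u\varpi^{1-p}\delta^p+\delta+\sum_{0<i<p^2}e_i\delta^i,\qquad|e_i|\leq|p|\,\tau^{-2p^2}.
$$
For $0<r\leq\tau^{-2}$, \eqref{close} gives $|e_i|r^i\leq|p|\tau^{-4p^2}r<r$. Hence $P_u$ maps $D(v,r)$ onto a closed disc of radius
\begin{equation}\label{M}
M_u(r)=\max\bigl(r^{p^2},\ |u|\tau^{1-p}r^p,\ r\bigr).
\end{equation}
Its degree on $D(v,r)$ is the largest exponent of $r$ at which this maximum is attained. Note that $M_u(\tau)=\tau$. Note also that $M_u(\tau^{-1/p})=\tau^{-p}$, and that the degree at this radius is $p^2$. As for the dependence on $u$, we have $|\varpi^{1-p}v^p|\leq\tau^{1-3p}<\tau^{-2p^2}$ on $\Delta$, so that
\begin{equation}\label{du}
|P_{u'}(v)-P_u(v)|=\tau^{-2p^2}|u'-u|\quad\text{for }v\in\Delta.
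\end{equation}

Define a second norm by $|(u,v)|_*=\max(\tau^{-2p^2-1}|u|,\ \tau^{-1}|v|)$.

\begin{lem}\label{shadow}
Let $x=(u,v)$ with $u\in D_a$ for some $a$, and $v\in\Delta$.
\begin{enumerate}
\item If $|u'-u|\leq\tau^{2p^2-p}$, then $|\varphi(u')-\varphi(u)|\leq\tau^{2p^2+1}$.
\item If $|x'-x|_*\leq1$, then $|F(x')-F(x)|_*\leq|x'-x|_*$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $|\psi(u')-\psi(u)|\leq\tau^{2p^2-2p+1}$, whence
$$
|\varphi(u')-\varphi(u)|\leq\max\bigl(\tau^{p(2p^2-2p+1)},|p|\bigr)\leq\tau^{2p^2+1}.
$$
By (1), \eqref{du} and the equality $M_u(\tau)=\tau$, the polynomial map $F$ sends the ball $|x'-x|_*\leq1$ into the ball of the same radius around $F(x)$. The Schwarz lemma gives (2).
\end{proof}

\subsection{The entropy of the skew product}
Let $u\in\Omega$ represent a point $\xi\in C_\omega$, and put $u_j=\varphi^j(u)$. The preimage of $\Delta$ under $P_{u_{n-1}}\circ\dots\circ P_{u_0}$ is a finite disjoint union of closed discs over $\Omega$. We view them in the line $\{u\}\times\AA^1_\Omega$ and call them the \emph{pieces of level $n$ over $u$}. Each piece is the first disc of a chain of length $n$. For $n\geq1$ it is mapped by $F$ onto a piece of level $n-1$ over $u_1$. The images of the pieces in $\AA^2_K$ cover the set
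$$
Z_n(\xi)=\{x\in\AA^2_K\mid x\text{ lies over }\xi,\ F^n(x)\in B\}.
$$
Any two of these images are equal or disjoint. Indeed, the fiber of $\AA^2_K$ over $\xi$ is $\AA^1_{\cH(\xi)}$. This is the quotient of the line over a completed algebraic closure of $\cH(\xi)$ by the Galois group \cite[Corollary 1.3.6]{Ber}. The pieces are defined over that closure, and the Galois group permutes them.

\begin{prop}\label{collapse}
If $u$ represents $\xi_\omega$, then every piece of level $n$ over $u$ has image equal to $Z_n(\xi_\omega)$.
\end{prop}

\begin{proof}
We argue by induction on $n$, for all $\omega$ at once. The case $n=0$ is clear. Let $Y$ and $Y'$ be the images of two pieces of level $n\geq1$. By induction $F(Y)=F(Y')$, so there are $x\in Y$ and $x'\in Y'$ with $F(x)=F(x')$. The distinct images of the pieces form a finite partition of $Z_n(\xi_\omega)$ into compact sets. It is therefore enough to find a connected subset of $Z_n(\xi_\omega)$ containing $x$ and $x'$.

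Embed $\cH(x)$ and $\cH(x')$ over $\cH(F(x))$ in a common extension. Changing notation, we obtain representatives $(u,v)$ of $x$ and $(u',v')$ of $x'$ with the same image $(u_1,v_1)$ under $F$. Both $u$ and $u'$ lie in $D_{\omega_0}$, and $\psi(u)^p=\psi(u')^p$. By \eqref{roots} we get $|u'-u|\leq\tau^{2p^2}$, and then \eqref{du} gives $|P_u(v')-v_1|\leq1$. The disc $D=D(v,\tau^{-1/p})\subset\Delta$ is mapped by $P_u$ onto $D(v_1,\tau^{-p})$ with degree $p^2$. It is thus the full preimage of that disc, and $v'\in D$.

For $z\in D$, let
$$
U(z)=\frac{v_1-z^{p^2}-z}{\varpi^{1-p}z^p+\varpi^{-2p^2}}
$$
be the unique solution of $P_{U(z)}(z)=v_1$. The map $z\mapsto(U(z),z)$ is analytic on $D$, and it passes through $(u,v)$ and $(u',v')$. For $z\in D$ in any extension, \eqref{du} gives
$$
|U(z)-u|=\tau^{2p^2}|P_u(z)-v_1|\leq\tau^{2p^2-p}<\tau^p.
$$
By \eqref{fat}, $U(z)$ represents $\xi_\omega$. By Lemma \ref{shadow}(1), the point $F(U(z),z)=(\varphi(U(z)),v_1)$ is at $*$-distance at most $1$ from $(u_1,v_1)$. Applying Lemma \ref{shadow}(2) repeatedly, we see that $F^n(U(z),z)$ is at $*$-distance at most $1$ from $F^n(u,v)\in B$. So it lies in $B$. The image of the connected disc $D$ is therefore contained in $Z_n(\xi_\omega)$, as required.
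\end{proof}

\begin{prop}\label{skew}
The restriction of $F$ to $\cK$ has topological entropy $2\log p$, and all its invariant measures have entropy $<2\log p$.
\end{prop}

\begin{proof}
Let $\mu$ be an ergodic measure on $\cK$. Let $\mu'$ be its projection to the compact set $\bigcup_\omega C_\omega$, and let $\nu$ be the image of $\mu'$ in $\FF_p^\NN$. For every $n$, the set $C_\omega$ lies in the first disc of a chain of length $n$ for $\varphi$. So $h_{\mu'}=h_\nu\leq\log p$, by Lemma \ref{chains} and Theorem \ref{LW}. Writing $\cK_\xi$ for the fiber of $\cK$ over $\xi$, a second application of Theorem \ref{LW} gives
$$
h_\mu\leq h_\nu+\int h(F,\cK_\xi)\,d\mu'(\xi).
$$

Suppose that $\nu$ has no atom. Then each open set $C_\omega\setminus\{\xi_\omega\}$ is $\mu'$-null, and so is their union, since $\mu'$ is a Radon measure. Thus almost every $\xi$ is of the form $\xi_\omega$. For such a point $h(F,\cK_\xi)=0$, by Proposition \ref{collapse} and Lemma \ref{chains}. Hence $h_\mu\leq\log p$.

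Otherwise $\nu$ is carried by a periodic orbit, and $h_\nu=0$. Let $\sigma$ be the frequency of the non-zero symbols in this orbit. We count pieces using \eqref{M}, noting that $|u|\leq\tau^{p-1}$ on $D_0$ and $|u|=1$ on the other $D_a$. Since $M_u(\tau)=\tau$, all pieces have radius at least $\tau$. So each has degree at least $p$ when $|u|=1$. A backward step therefore multiplies the number of pieces by at most $p$ over a non-zero symbol, and by at most $p^2$ over the symbol $0$. Lemma \ref{chains} gives $h_\mu\leq(2-\sigma)\log p$, which suffices if $\sigma>0$. If $\sigma=0$, then $M_u(1)=1$ at every step. All pieces then have radius at least $1$ and degree $p^2$. There is one piece of each level, and $h_\mu=0$.

By ergodic decomposition, all invariant measures have entropy $<2\log p$. It remains to bound the topological entropy from below. Let $m\geq1$. The points $u$ whose first $m+2$ symbols are $0^m11$ form a disc contained in $D_0$, which $\varphi^{m+2}$ maps onto the unit disc. By Rouch\'e's theorem it contains a fixed point $u\in K$ of $\varphi^{m+2}$. We count the pieces of level $m+2$ over $u$. By \eqref{M}, the two backward steps over the symbols $1$ take the radius $\tau^{-2}$ of $\Delta$ to $\tau^{1-3/p}$, and then to $\tau^{1-3/p^2}<1$. Over the symbol $0$, the preimage of a disc of radius $r<1$ consists of $p^2$ discs of radius $r$. So there are at least $p^{2m}$ pieces. They are disjoint compact subsets of $\{u\}\times\Delta$, and $F^{m+2}$ maps each of them onto $\{u\}\times\Delta$. Hence
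$$
\htop(F|_\cK)\geq\frac{2m}{m+2}\log p,
$$
and we let $m$ tend to infinity.
\end{proof}

\subsection{From the skew product to nearby maps}

\begin{proof}[Proof of Theorem \ref{thmp}]
Take $G$ as in Lemma \ref{infty}, with $\varepsilon$ so small that $|G-F|_*\leq\tau$ on $B$. By Lemma \ref{shadow}(2) and induction on $n$, if $x$ represents a point of $\cK$ and $|x'-x|_*\leq1$, then
\begin{equation}\label{track}
|G^n(x')-F^n(x)|_*\leq\max(\tau,|x'-x|_*)\quad\text{for all }n.
\end{equation}
In particular $\cK\subset\cK_G$. Conversely, let $x$ represent a point of $\cK_G$. Then $G^n(x)$ and $F(G^n(x))$ lie in $B$, so Lemma \ref{shadow} applies at each $G^n(x)$. The same induction gives $|F^n(x)-G^n(x)|_*\leq\tau$. Hence $\cK_G=\cK$. By \eqref{track}, this set contains the image of the $*$-ball of radius $1$ around any representative of any of its points.

For $x\in\cK$, let $\Theta(x)\in\cK$ be the image of the Gauss point of the $*$-ball of radius $\tau$ around a representative of $x$. Explicitly, if $f(u+a,v+b)=\sum f_{ij}(u,v)a^ib^j$, then
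$$
|f(\Theta(x))|=\max_{i,j}|f_{ij}(x)|\,\tau^{(2p^2+2)i+2j}.
$$
So $\Theta$ is well defined and continuous. Two points with representatives at $*$-distance at most $\tau$ have the same image under $\Theta$, and $x$ and $\Theta(x)$ have such representatives. By \eqref{track} with $n=1$, it follows that
$$
\Theta\circ G=\Theta\circ F\circ\Theta\quad\text{on }\cK.
$$
Thus $\Theta$ is a factor map from $(\cK,G)$ onto $(\Theta(\cK),\Theta\circ F)$, and the latter system does not depend on $G$.

The fiber $\Theta^{-1}(y)$ is contained in the image of the $*$-ball of radius $\tau$ around a representative of $y$. By \eqref{track}, all iterates of $G$ map the concentric ball of radius $1$ into $B$. Lemma \ref{taylor}, with $R=1/\tau$, gives $h(G,\Theta^{-1}(y))=0$. By Theorem \ref{LW}, the entropies of the $G$-invariant measures on $\cK$ are exactly those of the invariant measures of the factor. The same holds with $F$ in place of $G$. By Proposition \ref{skew}, these entropies are all less than $2\log p$, and their supremum is $2\log p$. Lemma \ref{infty} takes care of the ergodic measures not carried by $\cK$.
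\end{proof}

\section{Projective spaces of higher dimension}\label{sec:5}

\subsection{}
The examples extend to every dimension by adding coordinates on which the map is a power map.

\begin{cor}\label{higher}
For every $N\geq2$, there is an endomorphism of $\PP^N_K$ which has no measure of maximal entropy.
\end{cor}

\begin{proof}
Let $F$ be the polynomial map of Section \ref{sec:3} or Section \ref{sec:4}, according to the characteristic of $k$, and let $d$ be its degree. Put
$$
F_N(u,v,x_3,\dots,x_N)=(F(u,v),x_3^d,\dots,x_N^d).
$$
This extends to an endomorphism of $\PP^N_K$. On the hyperplane at infinity it is conjugate to the map raising all homogeneous coordinates to the power $d$. That map preserves each of the standard closed unit polydiscs, so it has entropy zero by Theorem \ref{FTX}.

The other ergodic measures are carried by the compact set $X_N$ of points lying over $\cK_F$ such that $|x_i|\leq1$ for all $i$. Each fiber of the surjection $X_N\to X_{N-1}$ is the image of a closed unit disc, which is the first disc of chains of every length. By Lemma \ref{chains} and Theorem \ref{LW}, the invariant measures on $X_N$ have the same set of entropies as those on $X_2=\cK_F$. The result follows from Theorems \ref{thm0} and \ref{thmp}.
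\end{proof}

The degrees $5$ and $p^2$ were chosen to make the branches easy to count, and we have not tried to minimize them.

\begin{question}
For which degrees $d\geq2$ does the set of endomorphisms of $\PP^2_K$ without a measure of maximal entropy have non-empty interior?
\end{question}

\end{document}
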